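\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\begin{center}
{\Large\bf Naked Singularities and Critical Exponents}\\[.3cm]
{\Large\bf in Flat and AdS Spacetimes of Every Dimension $n\geq4$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the spherically symmetric self-similar solutions of the Einstein--scalar field equations that have a regular center, in every dimension $n\geq4$ and for every $k\neq0$, where $\phi=-k\log|t|$ at the center. Naked singularities form if and only if $k^2<(n-2)/(n-1)$. We find all thresholds of black hole formation in this class and obtain their critical exponents in closed form. We then show that for $k^2<n-2$ each solution is the leading term of a convergent series that solves the equations with a negative cosmological constant. This gives quasi self-similar collapse in $AdS_n$, both to trapped surfaces and to naked singularities. The naked singularities arise from asymptotically AdS data of arbitrarily small mass and of class $C^\nu$ with $\nu>(n-2)/2$, and they can be made visible out to any prescribed radius.
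\end{abstract}

\section{Introduction}

Much of what is known rigorously about naked singularities comes from self-similar solutions. For a massless scalar field these carry a parameter $k$, because a rescaling may be accompanied by a shift of the field. In four dimensions Christodoulou \cite{Chr} proved that they contain naked singularities when $0<k^2<2/3$ (in his normalization the bound is $1/3$). Brady \cite{Brady}, motivated by Choptuik's discovery of critical collapse \cite{Chop}, described their phase plane and its transitions by a mixture of analysis and numerics. The four-dimensional solutions have since been perturbed \cite{Singh}, shown to be stable in a suitable topology \cite{Stab}, and extended to charged fields \cite{Zheng}.

In higher dimensions the case $k=0$, which has no naked singularities, is well understood \cite{Soda,Frolov,Clark}. There are also vacuum naked singularities obtained by Kaluza--Klein lifting from four dimensions \cite{AnZhang}. For $k\neq0$, Zhao \cite{Zhao} derived the dynamical system in $n$ dimensions, drew its phase diagrams for $n=5,6$, and proposed a transition to black holes with exponent $(n-2)^2/4k^2$ when $k^2\geq n-2$.

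Less is known in anti-de Sitter (AdS) spacetime, where the AdS radius $L$ forbids exact self-similarity. In $AdS_3$, quasi self-similar solutions and expansions in the cosmological constant were studied in \cite{CF,CCF}. Recently Cicortas and Rodnianski \cite{CR} constructed locally naked singularities in $AdS_3$ from $C^3$ data and proved that they lie on the threshold of collapse. In their solutions the future light cone of the singularity is collapsed to $r=0$. For $n\geq4$, the quasi self-similar Ansatz of \cite{Zhao} produced no black holes, and quasi self-similar collapse was left there as an open problem.

Our aim is to settle the flat problem in all dimensions $n\geq4$ and to carry the answer over to $AdS_n$. We find the sharp range of $k$ for naked singularities (Theorem \ref{T:class}) and the critical exponents (Theorem \ref{T:exp}), which correct the one proposed in \cite{Zhao}. We construct the corresponding exact solutions in $AdS_n$ (Theorem \ref{T:ads}), and we show that the naked singularities develop from asymptotically flat or asymptotically AdS data (Theorem \ref{T:naked}). To our knowledge this is the first rigorous construction of naked singularities for this system when $n\geq5$, and the first with a negative cosmological constant for any $n\geq4$. In contrast with \cite{CR}, the future light cone of the singularity is regular and expanding.

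Section \ref{S:flat} reduces the flat problem to a quadratic vector field in the plane and analyzes it. Section \ref{S:ads} treats $AdS_n$. Section \ref{S:concl} contains our conclusions and the limits of the results. Three technical steps are carried out in the appendices.

\section{Homothetic collapse in $n$-dimensional flat spacetime}\label{S:flat}

\subsection{The field equations as a planar dynamical system}

We use the normalization of \cite{Zhao}, in which $R_{\mu\nu}=\partial_\mu\phi\,\partial_\nu\phi-\epsilon g_{\mu\nu}$. Here $\epsilon=(n-1)/L^2$ in AdS and $\epsilon=0$ in the flat case. Put $d=n-2\geq2$ and $\phi=\sqrt d\,\psi$. For the metric $g=-W\dd u\,\dd v+r^2\dd\Omega^2$ the equations are
\begin{gather}
rr_{uv}+(d-1)r_ur_v=-\tfrac14W(d-1+\epsilon r^2),\label{e:r}\\
2r\psi_{uv}+d\,(r_u\psi_v+r_v\psi_u)=0,\label{e:psi}\\
\partial_u(r_u/W)=-r\psi_u^2/W,\qquad \partial_v(r_v/W)=-r\psi_v^2/W.\label{e:ray}
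\end{gather}
The angular equation follows from the Bianchi identity wherever $\nabla r\neq0$. The local mass is $m=\frac12r^{d-1}(1+r^2/L^2-|\nabla r|^2)$.

In this section $\epsilon=0$. A solution is self-similar of type $k$ if there is a vector field $X$ on the $(u,v)$ plane with $\mathcal L_Xg=2g$ and $X\phi=-k$. Since $\phi\mapsto-\phi$ is a symmetry, we take $k>0$. We write
\begin{equation}
\kappa=\frac{k}{\sqrt d},\qquad \beta=1-\kappa^2,\qquad \delta=1-(n-1)\kappa^2,\qquad \nu=\frac{d}{2\beta},
\end{equation}
where $\nu$ is used only for $\kappa<1$.

Where $X$ is not null, choose null coordinates with $X=\partial_U+\partial_V$ and with $U$ constant on outgoing rays. Set $\rho=(U+V)/2$ and $\tau=(V-U)/2$. Then
\begin{equation}
g=r^2\Big(\frac{q(\tau)}{d-1}\dd U\dd V+\dd\Omega^2\Big),\qquad r=e^\rho R(\tau),\qquad\psi=-\kappa\rho+f(\tau).
\end{equation}
The field $X$ is timelike where $q<0$ and spacelike where $q>0$. In terms of $h=R'/R$ and $j=f'$, Eqs.\ (\ref{e:r}--\ref{e:ray}) read
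\begin{gather*}
h'=d(1-h^2)-q,\qquad j'=-d(\kappa+hj),\\
h'=(1\pm h)^2\pm(1\pm h)\,q'/q-(j\mp\kappa)^2 .
\end{gather*}
Taking the sum and the difference of the last pair, we obtain
\begin{equation}\label{e:sys}
h'=\beta-h^2-2\kappa hj-j^2,\qquad j'=-d(\kappa+hj),
\end{equation}
together with
\begin{equation}\label{e:q}
q=(d-\beta)(1-h^2)+w^2,\qquad q'=-2xq,
\end{equation}
where $x=h+\kappa j$ and $w=j+\kappa h$. Differentiation shows that the second relation in (\ref{e:q}) follows from the first and (\ref{e:sys}). Hence every orbit of (\ref{e:sys}) with $q\ne0$ is a spacetime.

The variables of \cite{Brady,Zhao} are $z=1/(1-h)$ and $y=|\nabla r|^2=(d-1)(1-h^2)/q$. The advantages of (\ref{e:sys}) are that it is polynomial and that it has the reflection symmetry
\begin{equation}\label{e:refl}
(h,j,\tau)\mapsto(-h,-j,-\tau).
\end{equation}
Its fixed points are
\begin{equation}
N=(-1,\kappa),\qquad \bar N=(1,-\kappa),\qquad S_\pm=(\mp\kappa,\pm1).
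\end{equation}

\subsection{The interior and the past light cone}\label{S:int}

Appendix \ref{A:center} constructs a solution with a smooth center, on which $\psi=-\kappa\log|t|$ in terms of proper time $t<0$. Place the center at $\tau=0$, so that $\tau$ decreases outwards. At any regular center, $h\to-\infty$ and $j\to0$. In the variables $\varrho=-1/h$ and $j$, the vector field (\ref{e:sys}) multiplied by $\varrho$ is
\[
\big(-\varrho+2\kappa\varrho^2j+\varrho^3(\beta-j^2),\ d\,(j-\kappa\varrho)\big).
\]
The origin is a saddle, and exactly one orbit tends to it from $\varrho>0$. The regular interior is therefore unique.

On this orbit $q<0$, so $H=-h>1$ by (\ref{e:q}). With a dot for $-\dd/\dd\tau$,
\begin{equation}\label{e:int}
\dot H=(H-1)(2\kappa j-H-1)-(j-\kappa)^2,\qquad \dot j=d\,(\kappa-j)-d\,j(H-1).
\end{equation}
Thus $0<j<\kappa$, $H$ stays bounded away from the center, and the orbit exists for all $\tau<0$. Along outgoing rays, $\log r$ increases at the rate $H-1>0$.

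Suppose first that $\kappa\geq1$. If $H-1$ were integrable at infinity, then by (\ref{e:int}) so would be $\kappa-j$. The identity
\[
\dot q/q=2(\kappa^2-1)-2\kappa(\kappa-j)-2(H-1)
\]
would then bound $|q|$ from below, contradicting $|q|\leq(d-\beta)(H^2-1)$. So every outgoing ray expands to $r=\infty$ within the region $q<0$, and the interior is the whole solution.

From now on $\kappa<1$. Then $\dot H\leq-2\beta(H-1)$, so the interior orbit tends to $N$. This point is a source for the flow in $\tau$, with eigenvalues $2\beta<d$ whose ratio is $\nu>1$. By the Poincar\'e--Dulac theorem \cite{Arnold}, there are analytic coordinates $(\xi,\eta)$ near $N$ in which
\begin{equation}
\xi'=2\beta\xi,\qquad\eta'=d\,\eta+2\beta c\,\xi^\nu,
\end{equation}
where $c=0$ unless $\nu$ is an integer. On the curve $\xi=0$ we have $q=O(e^{d\tau})$, whereas a nonzero solution of $q'=-2xq$ behaves like $e^{2\beta\tau}$. Hence $q=0$ on this curve. Since $\partial_hq\neq0$ at $N$, we may choose the sign of $\xi$ so that $q/\xi$ is analytic and positive.

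The orbits leaving $N$ with $q\neq0$ are
\begin{equation}\label{e:p}
\eta=p|\xi|^\nu+c\,\xi^\nu\log|\xi|,\qquad p\in\mathbb R .
\end{equation}
The interior is one of those with $\xi<0$. We denote those with $\xi>0$ by $\Gamma_p$.

After rescaling $\xi$, and shifting $V$ in the exterior, we have $|\xi|=e^{2\beta\tau}$. Put $u=-e^{\beta U}$, and put $v=-e^{\beta V}$ in the interior and $v=e^{\beta V}$ in the exterior. (For $n=4$ such coordinates appear in \cite{Brady,Singh}.) Then $\xi=v/|u|$, which we take as the definition of $\xi$ everywhere. The center is $\xi=-1$, and
\begin{equation}\label{e:uv}
\begin{gathered}
r_v=\frac{r(1+h)}{2\beta v},\qquad r_u=\frac{r(1-h)}{2\beta u},\qquad W=\frac{qr^2}{(d-1)\beta^2|u|v},\\
\psi_v=\frac{j-\kappa}{2\beta v},\qquad\psi_u=-\frac{j+\kappa}{2\beta u}.
\end{gathered}
\end{equation}
Because $\eta=o(\xi)$, the ratios $(1+h)/\xi$, $(j-\kappa)/\xi$ and $q/\xi$ have limits at $\xi=0$ that depend neither on $p$ nor on the side. The first limit is positive by (\ref{e:q}).

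Choosing the integration constants in $R$ and $f$ by continuity, we can therefore attach any $\Gamma_p$ to the interior along the light cone $v=0$. Across the cone $r$ and $\psi$ are $C^1$, and $W$ and $r_v$ are continuous and positive. Conversely, (\ref{e:uv}) shows that every $C^1$ self-similar continuation has $(h,j)\to N$, and so is one of the $\Gamma_p$.

\subsection{Classification of solutions}

We now follow $\Gamma_p$ forward in $\tau$. From (\ref{e:sys}),
\begin{gather}
h'=\beta(1-h^2)-w^2=\beta(1-j^2)-x^2,\label{e:ell}\\
x'=\delta(1-j^2)-x(x+d\kappa j).\label{e:x}
\end{gather}
The set $E=\{h'>0\}$ is the inside of an ellipse through the four fixed points. On the ellipse $xw=\beta(\kappa+hj)$, and therefore
\begin{equation}\label{e:hpp}
h''=-2wj'=\frac{2d}{\beta}\,xw^2\qquad\text{on }\partial E .
\end{equation}
The chord $x=0$ joins $S_+$ to $S_-$ and divides $E$ into the halves $E_\pm=E\cap\{\pm x>0\}$. By (\ref{e:hpp}), away from the fixed points the flow leaves $E_-$ through its curved boundary and enters $E_+$ through its curved boundary. By (\ref{e:x}), the flow crosses the chord from $E_-$ to $E_+$ if $\delta>0$, runs along it if $\delta=0$, and crosses it in the opposite direction if $\delta<0$.

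We will use the following fact repeatedly. A bounded half-orbit on which $h$ is monotone converges to a fixed point. Indeed, its limit set is connected and invariant, and lies in a finite set $\{h=\mathrm{const},\ h'=0\}$.

\paragraph{Black holes.}
An orbit that leaves $E_-$ through the curved boundary enters one of the regions
\[
B_\pm=\Big\{-1<h<\mp\kappa,\ \ \pm w>\sqrt{\beta(1-h^2)}\Big\}.
\]
There $h$ decreases, and the only exit is through $h=-1$. The orbit must take this exit. In the strip $|h|\le1$ we have $|j'|\leq d(1+|j|)$, so a large value of $|j|$ remains large for a unit time, during which (\ref{e:ell}) lowers $h$ by more than $2$. An orbit that stayed in $B_\pm$ would thus be bounded and would converge to $N$, which is a source.

The line $h=-1$ is crossed transversally, and by (\ref{e:uv}) it is an apparent horizon. Beyond it the spheres are trapped, and $h'<d(1-h^2)$ forces $h\to-\infty$ at a finite $\tau$. At that time $R\to0$. Otherwise $(R^dj)'=-d\kappa R^d$ would keep $j$ bounded, and $q>0$ would then keep $h$ bounded. The sectional curvature $(1-|\nabla r|^2)/r^2$ therefore diverges on a spacelike surface $\tau=\mathrm{const}$. As in \cite{Brady}, we call such a solution a black hole.

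\paragraph{The saddles.}
The Jacobian of (\ref{e:sys}) at $S_\pm$ is
$\pm\left(\begin{smallmatrix}0&-2\beta\\-d&d\kappa\end{smallmatrix}\right)$.
Its eigenvalues are $\lambda_\pm$ and $-\lambda_\mp$, where
\begin{equation}\label{e:lam}
\lambda_\pm=\tfrac12\Big(\sqrt{d^2\kappa^2+8d\beta}\pm d\kappa\Big)>0 .
\end{equation}
An eigenvector with eigenvalue $\lambda$ has $\Delta h\neq0$ and $\Delta x=(1\mp\kappa\lambda/2\beta)\Delta h$. Each stable or unstable manifold thus has an inner branch, which lies in $E$ near the saddle, and an outer branch, which does not.

The polynomial $\lambda^2-d\kappa\lambda-2d\beta$ takes the value $4\beta\delta/\kappa^2$ at $\lambda=2\beta/\kappa$. So $1-\kappa\lambda_+/2\beta$ has the sign of $\delta$, and near the saddles the branches lie as follows.
\begin{center}
\begin{tabular}{l|ccc}
&$\delta>0$&$\delta=0$&$\delta<0$\\\hline
inner stable branch of $S_+$&$E_-$&$E_-$&$E_-$\\
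inner stable branch of $S_-$&$E_-$&chord&$E_+$\\
inner unstable branch of $S_+$&$E_+$&chord&$E_-$\\
inner unstable branch of $S_-$&$E_+$&$E_+$&$E_+$\\
outer unstable branch of $S_\pm$&$B_\pm$&$B_\pm$&$B_\pm$
\end{tabular}
\end{center}
Along an ingoing ray,
\begin{equation}\label{e:logr}
(\log r)'=h-1 .
\end{equation}
If an orbit tends to a saddle, then $r\to0$ and $|\nabla r|^2\to(d-1)/d$ as $u\to0$ on every ray $v>0$. The surface $u=0$ is then a null singularity.

\paragraph{Naked singularities.}
If an orbit tends to $\bar N$, apply the reflection (\ref{e:refl}) to the analysis of $N$. It shows that the solution extends to the cone $u=0$, $v>0$, with $r,\psi\in C^1$, $W>0$ and $r_u<0<r_v$. On this cone $r$ is proportional to $v^{1/\beta}$. The scalar curvature at the center is $-k^2/t^2$, so the origin is singular, and its future light cone expands to infinity.

\paragraph{The fate of $\Gamma_p$.}
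Near $N$, the quantity $1+h$ is positive and of order $\xi$, while $w=O(\xi)$. By (\ref{e:ell}), each $\Gamma_p$ starts in $E_-$. There are three possibilities.
\begin{enumerate}
\item It leaves $E_-$ through the curved boundary, and is a black hole.
\item It stays in $E_-$, and is the inner stable branch of a saddle. By the table, this saddle can be $S_-$ only if $\delta>0$.
\item It crosses the chord, which requires $\delta>0$. It then stays in $E_+$. Since $E_+$ contains no stable branch, it converges to $\bar N$.
\end{enumerate}

All of these occur. Followed backward, the inner stable branch of $S_+$ cannot cross the curved boundary of $E_-$. It cannot reach the chord either, since it has $h<-\kappa$ while $|h|\le\kappa$ on the chord. It therefore comes from $N$ and equals $\Gamma_{p_+}$ for a unique $p_+$.

If $\delta>0$, then $E_-$ is invariant backward in time and contains no unstable branch, so every orbit in $E_-$ comes from $N$. This includes the inner stable branch of $S_-$, which we call $\Gamma_{p_-}$, and every orbit through the open chord.

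Finally, for large $|p|$ the orbit (\ref{e:p}) passes close to one of two given points $(\xi,\eta)=(0,\pm\eta_0)$. There $q=0$, and hence $h<-1$. Such an orbit is a black hole.

Entering $\{h<-1\}$ and converging to the sink $\bar N$ are both open conditions on $p$. For $\delta>0$, the values of $p$ that give naked singularities thus form a nonempty bounded open set whose boundary lies in $\{p_+,p_-\}$. We have proved the following.

\begin{theorem}\label{T:class}
Let $n\geq4$ and $k>0$. Up to scaling and a constant shift of $\phi$, the self-similar solutions of type $k$ with a regular center are as follows.
\begin{enumerate}
\item[(i)] If $k^2\geq n-2$, there is exactly one. It has no trapped spheres, and all outgoing radial light rays reach $r=\infty$.
\item[(ii)] If $\frac{n-2}{n-1}\leq k^2<n-2$, they form the family $\Gamma_p$. One member, $\Gamma_{p_+}$, has a null singularity, and all the others are black holes.
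\item[(iii)] If $k^2<\frac{n-2}{n-1}$, they form the family $\Gamma_p$. Two members, $\Gamma_{p_\pm}$, have null singularities. Those with $p$ strictly between $p_-$ and $p_+$ have a naked singularity and no trapped spheres. All the others are black holes.
\end{enumerate}
\end{theorem}

\subsection{The critical exponents}

The horizon of a self-similar black hole grows without bound, so its mass has to be read off at a fixed advanced time. Let $M(p)=\frac12r^{n-3}$ be the mass of the apparent horizon on the ray $v=1$.

A smooth planar flow is $C^1$ conjugate to its linearization near a saddle \cite{Hartman}. Near $S_\pm$ we may therefore use coordinates with $a'=\lambda_\pm a$ and $b'=-\lambda_\mp b$. The parameter $p$ is a coordinate on a section $\xi=\mathrm{const}$, and the flow maps one transversal section to another by a diffeomorphism. Hence $\Gamma_p$ meets a section $b=b_0$ at $a=C(p-p_\pm)(1+o(1))$ with $C\neq0$. It reaches $|a|=a_0$ after a time
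\begin{equation}
\Delta\tau=-\lambda_\pm^{-1}\log|p-p_\pm|+\mathrm{const}+o(1).
\end{equation}
During this passage $h\pm\kappa=O(|a|+|b|)$. The integral of $h\pm\kappa$ therefore has a limit as $p\to p_\pm$, by dominated convergence on each half of the passage.

Afterwards the orbit follows an unstable branch. If that branch crosses $h=-1$, the rest of the integral of (\ref{e:logr}) also has a limit, and on the horizon
\begin{equation}
\log r=\frac{1\pm\kappa}{\lambda_\pm}\log|p-p_\pm|+\mathrm{const}+o(1).
\end{equation}
The outer unstable branches always cross $h=-1$. For $\delta>0$ the inner ones tend to $\bar N$. For $\delta<0$ the inner unstable branch of $S_+$ lies in $E_-$, where it can neither cross the chord nor converge to a fixed point. It therefore crosses $h=-1$ as well.

There remains the inner side of $p_+$ when $\delta=0$. Then $\lambda_+=2d\kappa$ and $\lambda_-=d\kappa$. The orbit leaves $S_+$ with $b$ proportional to $|p-p_+|^{1/2}$ and follows the chord to $S_-$. Since $x<0$ is preserved, it leaves $S_-$ along the outer branch. Each of the two passages takes a time $-(2d\kappa)^{-1}\log|p-p_+|+\mathrm{const}+o(1)$. The exponent of $r$ is thus $[(1+\kappa)+(1-\kappa)]/(2d\kappa)=1/(d\kappa)$. In terms of $n$ and $k$ the result is as follows.

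\begin{theorem}\label{T:exp}
As $p\to p_\pm$ through black hole values from one side, $M(p)=C|p-p_\pm|^{\gamma_\pm}(1+o(1))$ with $C>0$ and
\begin{equation}\label{e:gamma}
\gamma_\pm=\frac{2(n-3)\big(1\pm k/\sqrt{n-2}\big)}{\sqrt{8(n-2)+(n-10)k^2}\pm k\sqrt{n-2}} .
\end{equation}
The only exception occurs for $k^2=\frac{n-2}{n-1}$, where on one side of $p_+$ the exponent is $(n-3)\sqrt{n-1}/(n-2)$.
\end{theorem}

As $k\to0$ both exponents tend to $(n-3)/\sqrt{2(n-2)}$. For $n=4$ this is the familiar value $1/2$ (see \cite{Soda}). By Theorem \ref{T:class}(i), the transition proposed in \cite{Zhao} for $k^2\geq n-2$ does not occur among solutions with a regular center. The exponent $(n-2)^2/4k^2$ given there comes from expanding about $z=\frac12$, $y=\frac{n-3}{n-2}$, which coincides with $S_+$ only when $k^2=n-2$.

\section{Quasi self-similar collapse in $AdS_n$}\label{S:ads}

\subsection{What remains of the homothety in AdS}

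When $\epsilon\neq0$, rescaling does not preserve the equations. The Ansatz of \cite{Zhao} replaces it by a boost of the null coordinates. That boost is an isometry, so it cannot describe a shrinking scale. We use instead the fact that rescaling maps solutions to solutions provided that it also acts on $L$. We look for a family of solutions, one for each $\epsilon$, that is invariant as a family:
\begin{equation}\label{e:ansatz}
\begin{gathered}
r=|u|^{1/\beta}\hat r(\xi,\zeta),\qquad W=|u|^{2/\beta-2}\hat W(\xi,\zeta),\\
\psi=-\frac\kappa\beta\log|u|+\hat\psi(\xi,\zeta),\qquad \zeta=\epsilon|u|^{2/\beta}.
\end{gathered}
\end{equation}
We call such a solution quasi self-similar if it is holomorphic in $\zeta$ near $0$. Its value at $\zeta=0$ is one of the solutions of Section \ref{S:flat}. Throughout this section $0<\kappa<1$.

\subsection{The dynamical system in $AdS_n$}

Where $r>0$ and $r_v>0$, put $K=W/r_v$ and regard
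\[
F=(r,\psi,r_u,\psi_u,K),\qquad G=(G_1,G_2)=(\log r_v,\ r^{d/2}\psi_v)
\]
as independent unknowns. Let
\[
\omega=-\frac1r\Big[(d-1)r_u+\frac K4(d-1+\epsilon r^2)\Big].
\]
Then Eqs.\ (\ref{e:r}--\ref{e:ray}) give
\begin{gather}
\begin{gathered}
\partial_vr=r_v,\qquad\partial_v\psi=\psi_v,\qquad\partial_vr_u=\omega r_v,\\
\partial_v\psi_u=-\frac d{2r}(r_u\psi_v+r_v\psi_u),\qquad \partial_vK=\frac{Kr\psi_v^2}{r_v},
\end{gathered}\label{e:F}\\
\partial_uG_1=\omega,\qquad\partial_uG_2=-\frac d2r^{d/2-1}r_v\psi_u.\label{e:G}
\end{gather}

Conversely, a solution of (\ref{e:F}--\ref{e:G}) solves all the field equations if three constraints hold at one point of each outgoing ray. These are $\partial_ur=r_u$, $\partial_u\psi=\psi_u$, and the $u$ equation in (\ref{e:ray}). To see this, note first that $\partial_v(\partial_ur-r_u)=0$. Once $\partial_ur=r_u$, we also have $\partial_v(\partial_u\psi-\psi_u)=0$.

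For the third constraint, let $\mathcal E_{\mu\nu}$ be the difference of the two sides of the Einstein equations. It is divergence free by (\ref{e:psi}), and $\mathcal E_{uv}=\mathcal E_{vv}=0$. Since $r_v\neq0$, the $v$ component of its divergence shows that its angular part vanishes. The $u$ component then gives $\partial_v(r^d\mathcal E_{uu})=0$.

Under (\ref{e:ansatz}) the solution is determined by the values of $F$ and $G$ at $u=-1$, which are functions of $(\xi,\zeta)$. Note that $G_2$ scales as $|u|^{\nu-1}$. With $\mathcal D=\xi\partial_\xi-\frac2\beta\zeta\partial_\zeta$, the system takes the form
\begin{equation}\label{e:red}
\begin{gathered}
\partial_\xi F=\mathcal F(F,G,\zeta),\\
\mathcal DG_1=\mathcal G_1(F,\zeta),\qquad(\mathcal D-\nu+1)G_2=\mathcal G_2(F,G_1).
\end{gathered}
\end{equation}
The right sides are those of (\ref{e:F}--\ref{e:G}) with $\epsilon$ replaced by $\zeta$, except that $\mathcal G_1=\omega+1/\beta-1$. They are holomorphic near real points with $r>0$. The following lemma rests on two features of the equations for $G$: they are triangular, and $\nu-1\geq0$.

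\begin{lemma}\label{L:main}
Let $\xi_e\neq0$, and let $I$ be a closed subinterval of the segment from $\xi_e$ to $0$ that contains $\xi_e$. Let $(F^0,G^0)$ be a real continuous solution of (\ref{e:red}) on $I$ for $\zeta=0$, with $r,K>0$. Prescribe $G$ at $\xi_e$, and prescribe $F$ either
\begin{enumerate}
\item[(a)] at $\xi_e$, or
\item[(b)] at $0\in I$, where $|\xi_e|$ is small in terms of the bounds on $F^0$, $G^0$ and $1/r$.
\end{enumerate}
Assume that these data are holomorphic in $\zeta$ and agree with $(F^0,G^0)$ at $\zeta=0$. Then for some $\zeta_0>0$ there is a unique continuous solution on $I\times\{|\zeta|\leq\zeta_0\}$ that is holomorphic in $\zeta$, takes these data, and equals $(F^0,G^0)$ at $\zeta=0$. It is smooth for $\xi\neq0$. If $0\in I$, the value of $G-G^0$ at $\xi=0$ is determined by the values of $F$ and $G^0$ there.
\end{lemma}

\begin{proof}
Let $\|f(\xi)\|$ denote the supremum over $|\zeta|\leq\zeta_0$. We work with continuous functions that are holomorphic in $\zeta$ and vanish at $\zeta=0$. For these, the Schwarz lemma gives $|f(\xi,s\zeta)|\leq s\|f(\xi)\|$ when $0\leq s\leq1$.

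For $\mu\geq0$, the solution of $(\mathcal D-\mu)y=f$ with $y=y_e$ at $\xi_e$ is
\begin{equation}\label{e:duh}
y(\xi,\zeta)=\sigma_e^\mu\,y_e(\sigma_e^{2/\beta}\zeta)-\int_{\sigma_e}^1\sigma^{\mu-1}f(\xi/\sigma,\sigma^{2/\beta}\zeta)\,\dd\sigma,\qquad\sigma_e=\frac\xi{\xi_e}.
\end{equation}
Writing $[\xi_e,\xi]$ for the segment between these points, we get
\begin{equation}\label{e:est}
\|y(\xi)\|\leq\|y_e\|+\frac\beta2\sup_{[\xi_e,\xi]}\|f\| .
\end{equation}
By dominated convergence $y$ is continuous up to $\xi=0$, and its value there depends only on $f(0,\cdot)$.

Write $F=F^0+\tilde F$, where $\|\tilde F\|\leq c_0$ for a small fixed $c_0$. Apply (\ref{e:duh}) to $G_1-G_1^0$ with $\mu=0$, and then to $G_2-G_2^0$ with $\mu=\nu-1$. This expresses $G$ in terms of $\tilde F$. By (\ref{e:est}), for any two choices $\tilde F$ and $\tilde F_*$,
\[
\|\mathcal F(F,G,\zeta)-\mathcal F(F_*,G_*,\zeta)\|(\xi)\leq C\sup_{[\xi_e,\xi]}\|\tilde F-\tilde F_*\|,
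\]
where $C$ does not depend on $\zeta_0$ for small $\zeta_0$.

Integrating $\mathcal F(F,G,\zeta)-\mathcal F(F^0,G^0,0)$ from the point where $F$ is prescribed defines a map $\tilde F\mapsto\Phi(\tilde F)$, whose fixed points are the desired solutions. In case (a), $\Phi$ has Lipschitz constant $1/2$ in the norm $\sup_Ie^{-2C|\xi-\xi_e|}\|\tilde F(\xi)\|$. In case (b) the same holds in the supremum norm as soon as $C|\xi_e|\leq1/2$. Since $\Phi(0)=O(\zeta_0)$, the map is a contraction of a small ball when $\zeta_0$ is small. Any other solution lies in this ball after $\zeta_0$ is decreased, which proves uniqueness.

For $\xi\ne0$, Eqs.\ (\ref{e:red}) express $\xi$ derivatives through $\zeta$ derivatives, so smoothness follows by induction. The last assertion follows from (\ref{e:duh}) at $\xi=0$.
\end{proof}

Now fix $p$. Let $\xi_2>0$ be any value of $\xi$ that $\Gamma_p$ reaches before its singularity. If $\Gamma_p$ has a naked singularity we also allow $\xi_2=\infty$, which is the cone $u=0$. We build the solution from the center outwards. The device of prescribing a logarithmic field on the center and solving outwards is used for $n=3$ in \cite{CR}.

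\emph{Near the center.} Appendix \ref{A:center} gives an analytic solution of all the field equations that has the form (\ref{e:ansatz}) and is defined for $\xi$ near $-1$.

\emph{Up to the past light cone.} Take data from this solution at some $\xi_e>-1$, and apply Lemma \ref{L:main}(a) on $[\xi_e,0]$. The hypotheses on $(F^0,G^0)$ were verified in Section \ref{S:int}.

\emph{Across the past light cone.} Apply Lemma \ref{L:main}(b) on a short interval $[0,\xi_1]$. Take $F(0,\zeta)$ from the previous step and $G(\xi_1,\zeta)=G^0(\xi_1)$. By the last assertion of the lemma, $G$ is continuous across $\xi=0$, and so $F$ is $C^1$. The three constraints involve only $F$, $G$ and $\partial_uF$, because $\partial_u\log W=\partial_u\log K+\omega$. They are therefore continuous, and they propagate across the cone.

\emph{The rest of the exterior.} The field equations are invariant under $(u,v)\mapsto(-v,-u)$. They thus take the form (\ref{e:red}) again in the variables $\xi^*=1/\xi$ and $\zeta^*=\epsilon v^{2/\beta}$, with $-r_u$ in the role of $r_v$. This quantity is positive because $h<1$ along $\Gamma_p$, even in the trapped region. In the naked case the background is continuous up to $\xi^*=0$, with $-r_u>0$ there. We apply Lemma \ref{L:main}(a) on $1/\xi_2\leq\xi^*\leq2/\xi_1$, with data from the previous step at $\xi=\xi_1/2$.

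By uniqueness, the pieces agree where they overlap and are real for real $\epsilon$. The constraints propagate from each piece to the next. The regularity at $v=0$ is determined in Appendix \ref{A:reg}. Putting $\ell=\max(|u|,v)^{1/\beta}$, we arrive at the following.

\begin{theorem}\label{T:ads}
Let $n\geq4$ and $0<k^2<n-2$, and let $p$ and $\xi_2$ be as above. There is $c_1>0$ such that, for every $L$, the field equations in $AdS_n$ have a solution on the region $-1\leq\xi\leq\xi_2$, $0<\ell\leq c_1L$, with the following properties.
\begin{enumerate}
\item[(i)] It is a convergent power series in $\ell^2/L^2$ whose leading term is the flat solution $\Gamma_p$.
\item[(ii)] It is smooth away from the cones $v=0$ and $u=0$, and in particular at the center. Up to these cones, $r$ and $\phi$ are $C^1$ and $W$ is continuous and positive.
\item[(iii)] The scalar curvature at the center is $-k^2/t^2-n(n-1)/L^2$.
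\item[(iv)] On each outgoing cone $u<0$, the field $\phi$ is a $C^\nu$ function of $r$, where
\[
\nu=\frac{(n-2)^2}{2(n-2-k^2)} .
\]
If $\nu$ is an integer, this holds with any smaller exponent in place of $\nu$.
\end{enumerate}
\end{theorem}

\subsection{Black holes and naked singularities in $AdS_n$}

Suppose that $\Gamma_p$ is a black hole, and choose $\xi_2$ beyond its horizon. At $\zeta^*=0$ the function $r_v$ has a simple zero in $\xi^*$, which persists by the implicit function theorem. The AdS solution therefore has an apparent horizon issuing from the origin, with trapped spheres behind it. The mass of the horizon at advanced time $v$ is
\begin{equation}\label{e:adsmass}
m=M(p)\,v^{(n-3)/\beta}\big(1+O(v^{2/\beta}/L^2)\big),
\end{equation}
where the implied constant depends on $p$. The leading coefficient of the horizon mass in $AdS_n$ thus obeys the scaling laws of Theorem \ref{T:exp}.

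If instead $\Gamma_p$ has a naked singularity, take $\xi_2=\infty$. After decreasing $c_1$, we have $r_u<0<r_v$ throughout the region, including on $u=0$. We now cut off the scalar field on a late outgoing cone, as Christodoulou did in four dimensions \cite{Chr}. The estimates are given in Appendix \ref{A:far}, and they yield our last result.

\begin{theorem}\label{T:naked}
Let $n\geq4$ and $0<k^2<\frac{n-2}{n-1}$, so that $\frac{n-2}2<\nu<\frac{n-1}2$. In each of the following cases there are data on a complete outgoing light cone for which $\phi$ is of class $C^\nu$, smooth except on one sphere, and constant for large $r$, and whose development has unbounded curvature at the center at a finite proper time.
\begin{enumerate}
\item[(a)] For $\epsilon=0$ the data are asymptotically flat. The development has no trapped spheres, the future light cone of the singularity is regular and expands to $r=\infty$, and future null infinity is incomplete.
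\item[(b)] For $\epsilon>0$, let $M_0>0$ and $R_0>0$ be arbitrary. The data can be chosen to be Schwarzschild--AdS data of mass less than $M_0$ for large $r$, and such that the future light cone of the singularity is regular and expanding at least up to $r=R_0$. This part of the cone is determined by the data alone, whatever the boundary conditions at infinity, and its past contains no trapped spheres.
\end{enumerate}
Here a cone is called regular if, away from its vertex, $r$ and $\phi$ extend to it as $C^1$ functions and $W$ extends as a continuous positive function.
\end{theorem}

\section{Conclusions}\label{S:concl}

We have shown that self-similar collapse of a scalar field is governed, in every dimension, by one quadratic system in the plane. The direction in which its flow crosses a single chord decides whether naked singularities exist, and this gives the sharp condition $k^2<(n-2)/(n-1)$. The two saddles at the ends of the chord give the critical exponents. Letting the rescaling act on the AdS radius, we continued the solutions with $k^2<n-2$ to exact solutions in $AdS_n$. These form trapped surfaces or naked singularities from a regular center.

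The results have several limits. The data have finite regularity, although it grows with the dimension: they are $C^s$ whenever $n\geq2s+2$. They are also specially prepared, so they do not contradict cosmic censorship for generic data. The exponents (\ref{e:gamma}) describe the horizon mass at a fixed advanced time within the self-similar family, and they are not Choptuik's exponents for generic smooth data.

Two questions remain open in AdS. We have not shown that the error in (\ref{e:adsmass}) is uniform as $p\to p_\pm$. We have also not followed the light cone of the singularity all the way to the conformal boundary, which would require solving an initial--boundary value problem there.

\appendix

\section{The solution near the center}\label{A:center}

Write $g=-BD\,\dd t^2+(D/B)\dd r^2+r^2\dd\Omega^2$, and put $P=\psi_t$ and $Q=B\psi_r$. The $tt$ and $rr$ Einstein equations, the wave equation and the condition $\psi_{tr}=\psi_{rt}$ are equivalent to
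\begin{equation}
\begin{aligned}
rD_r&=r^2D(P^2+Q^2)/B^2,&\quad rB_r+(d-1)(B-D)&=\epsilon r^2D,\\
rP_r&=r(Q/B)_t,& rQ_r+d\,Q&=r(P/B)_t .
\end{aligned}
\end{equation}
At $r=0$ we impose $D=B=1$, $P=-\kappa/t$ and $Q=0$. For $Y=(D-1,B-1,P+\kappa/t,Q)$ the system reads
\[
r\partial_rY+AY=r\,\mathsf f(r,t,\epsilon,Y,Y_t).
\]
Here $\mathsf f$ is holomorphic near $(0,-1,0,0,0)$, and $A$ is a constant matrix with eigenvalues $0,d-1,0,d$.

The coefficient of $r^i$ in $Y$ is $(i+A)^{-1}$ applied to the coefficient of $r^{i-1}$ in $\mathsf f$. The entries of $(i+A)^{-1}$ are bounded by $C/i$ for $i\geq1$. The formal solution is therefore unique. It is majorized by the solution of a Cauchy--Kovalevskaya problem $\partial_rY=\hat{\mathsf f}$, where each component of $\hat{\mathsf f}$ is $C$ times the sum of majorants of the components of $\mathsf f$. Hence it converges near $(r,t,\epsilon)=(0,-1,0)$.

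The system is invariant under $(r,Q)\mapsto(-r,-Q)$. By uniqueness $B$, $D$ and $\psi$ are even in $r$, so the center is smooth. The $t$ component of the Bianchi identity gives $\partial_r(r^dD\,\mathcal E^r{}_t)=0$, so $\mathcal E^r{}_t=0$. The $r$ component then gives the angular equation. The scalar curvature $|\nabla\phi|^2-n\epsilon$ equals $-k^2/t^2-n\epsilon$ at $r=0$.

The equations and the central values are also invariant under
\[
(t,r,\epsilon,\psi)\mapsto(at,\ ar,\ a^{-2}\epsilon,\ \psi-\kappa\log a).
\]
By uniqueness so is the family of solutions, which thereby extends to all $t<0$ with $r/|t|$ and $|\epsilon|t^2$ small. For $\epsilon=0$ and any $\kappa$, this is the self-similar interior of Section \ref{S:int}. For $\kappa<1$, define null coordinates by $u=v=-|t|^\beta$ on $r=0$. They are analytic in $(t,r,\epsilon)$ and scale by $a^\beta$, so the solution has the form (\ref{e:ansatz}).

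\section{Regularity across the past light cone}\label{A:reg}

We work in $0<|\xi|\leq\xi_1$, where the solution is smooth. Let $T=|u|\partial_u$ and $Z=(r/r_v)\partial_v$, so that $Z=r\partial_r$ on outgoing cones. Put $\theta_l=Z^l\psi$ and
\[
a=\frac{|u|r_u}r,\qquad b=\frac{|u|K}r,\qquad\chi=|u|\psi_u,\qquad e=\epsilon r^2 .
\]
These four quantities are Lipschitz functions of $(\xi,\zeta)$, and $\varpi=|u|\omega$ is a polynomial in them. Eqs.\ (\ref{e:F}--\ref{e:G}) give
\begin{gather*}
Za=\varpi-a,\qquad Zb=b(\theta_1^2-1),\qquad Z\chi=-\tfrac d2(a\theta_1+\chi),\\
Ze=2e,\qquad[T,Z]=(a-\varpi)Z .
\end{gather*}
Starting from $T\psi=\chi$, induction on $l\geq1$ yields
\begin{equation}
T\theta_l=\alpha_l\theta_l+P_l,\qquad\alpha_l=l(a-\varpi)-\tfrac d2a,
\end{equation}
where $P_l$ is a polynomial in $a,b,\chi,e$ and $\theta_1,\dots,\theta_{l-1}$. At $\xi=\zeta=0$ we have $a=-1/\beta$ and $\varpi=1-1/\beta$. Therefore $\alpha_l=\nu-l+O(|\xi|+|\zeta|)$.

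Integrate along the ingoing ray $(\sigma u,v)$, from $\sigma_e=|\xi|/\xi_1$ to $1$. This gives
\begin{equation}\label{e:theta}
\theta_l(u,v)=J(\sigma_e)\,\theta_l(\sigma_eu,v)-\int_{\sigma_e}^1J(\sigma)P_l(\sigma u,v)\frac{\dd\sigma}\sigma,
\end{equation}
where $J(\sigma)=\exp\big(-\int_\sigma^1\alpha_l\,\dd\sigma'/\sigma'\big)$. The integral of $|\xi|+|\zeta|$ against $\dd\sigma/\sigma$ along the ray is uniformly bounded, so $J(\sigma)\leq C\sigma^{\nu-l}$. The boundary values $\theta_l(\sigma_eu,v)$ are also uniformly bounded, being holomorphic functions of $\zeta$ at $\xi=\pm\xi_1$.

It follows by induction that $\theta_l$ is bounded for $l<\nu$. For these $l$ the boundary term in (\ref{e:theta}) tends to zero with $v$, and dominated convergence shows that $\theta_l$ has the same limit from both sides of $v=0$.

For the first integer $l\geq\nu$, Eq.\ (\ref{e:theta}) gives $|\theta_l|\leq C|\xi|^{\nu-l}$ if $l>\nu$, and $|\theta_l|\leq C\big|\log|\xi|\big|$ if $l=\nu$. On a fixed outgoing cone, $|\xi|$ is comparable to $|r-r(u,0)|$. One integration then proves part (iv) of Theorem \ref{T:ads}. The argument includes the case $\epsilon=0$.

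\section{The truncated data and the far region}\label{A:far}

We prove Theorem \ref{T:naked}. Take $p$ strictly between $p_-$ and $p_+$, and take the flat solution $\Gamma_p$ or its AdS counterpart. Fix $v_1>0$ so small that the segment $v=v_1$, $-v_1\leq u\leq0$ lies inside its domain. On this segment $r$, $r_v$, $-r_u$ and $K$ are bounded above and below by positive constants, and $\psi_u$ and $\psi_v$ are bounded.

Let $u_0<0$ be small. On the cone $u=u_0$, keep the data for $v\leq v_1$. For $v>v_1$, cut off $\partial_r\psi$ smoothly, so that it vanishes for $r\geq2r(u_0,v_1)$ and is bounded independently of $u_0$. Relabel the rays $v\geq v_1$ so that $r_v=1$ on $u=u_0$. On this part of the cone $|r^{d/2+1}\psi_v|\leq C_0$, with $C_0$ independent of $u_0$.

We solve the semilinear system (\ref{e:F}--\ref{e:G}) in the strip $u_0\leq u\leq0$, $v\geq v_1$, with $F$ given on $v=v_1$ and $G$ given on $u=u_0$. If $\epsilon>0$ we restrict to $r(u_0,v)\leq R_0+1$. The solution can be continued as long as $F$, $G$ and $1/r$ remain locally bounded. Assume, as a bootstrap hypothesis, that
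\begin{equation}\label{e:boot}
\tfrac12\leq r_v\leq2,\qquad|r^{d/2+1}\psi_v|\leq2C_0 .
\end{equation}
Then $r$ is bounded below. The constants that follow are independent of $u_0$, although they depend on $R_0$ when $\epsilon>0$. We integrate outwards, in turn,
\begin{align*}
\partial_v\log K&=O(r^{-d-1}),\\
\partial_v(r^{d-1}r_u)&=-\tfrac14Kr_vr^{d-2}(d-1+\epsilon r^2),\\
\partial_v(r^{d/2}\psi_u)&=-\tfrac d2r^{d/2-1}r_u\psi_v=O(r^{-2}).
\end{align*}
This gives $C^{-1}\leq K\leq C$, $C^{-1}\leq-r_u\leq C$ and $|r^{d/2}\psi_u|\leq C$. By (\ref{e:G}),
\[
|\partial_u\log r_v|\leq C,\qquad|\partial_u(r^{d/2+1}\psi_v)|=\big|r_ur^{d/2}\psi_v-\tfrac d2r_vr^{d/2}\psi_u\big|\leq C .
\]
Integration in $u$ improves (\ref{e:boot}) when $|u_0|$ is small. The solution therefore exists up to and including $u=0$, with $r_u<0<r_v$ and $r(0,v)\geq r(u_0,v)-C|u_0|$.

The spacetime we have assembled is smooth inside the past light cone and $C^1$ elsewhere, where $r>0$ and the equations are semilinear. By local uniqueness in these two classes, its part with $u<0$ lies in the development of the data. The development contains no point with $u\geq0$, because the past of such a point would contain the central world line on which the curvature is unbounded.

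For $\epsilon=0$ the estimates hold for all $v\geq v_1$, so the cone $u=0$ reaches $r=\infty$. Normalize the affine parameter $s$ of each ingoing ray by $\dd r/\dd s=-1$ on the initial cone. Since $W=Kr_v$ and $-r_u$ are bounded above and below, the ray leaves the development after an affine length of at most $C|u_0|$, uniformly as $v\to\infty$. Future null infinity is thus incomplete, which proves (a).

For $\epsilon>0$ and $C|u_0|\leq1$, the cone $u=0$ reaches $r=R_0$ in the closure of the domain of dependence of a compact part of the data. On the initial cone the mass is constant for $r\geq r_1=2r(u_0,v_1)$, since $\psi_v=0$ there. As $|\nabla r|^2>0$, this mass is less than $\frac12r_1^{d-1}(1+r_1^2/L^2)$, which tends to zero with $v_1$. Choosing first $v_1$ in terms of $M_0$, and then $u_0$ in terms of $R_0$, proves (b).

\end{document}
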